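# An upper bound of $4d$ on the critical value of void percolation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tracer of the random Lorentz gas is confined once the space between its Poisson-distributed spherical obstacles breaks into bounded cavities, at a reduced density $\Phi_{\rm p}(d)$. Charbonneau and Michelen recently showed that $\frac12 d\le\Phi_{\rm p}(d)\le 5d$ for large $d$, while simulations extrapolate to $3.40(5)\,d$. We prove that $\limsup_d\Phi_{\rm p}(d)/d<3.991$, so that $\Phi_{\rm p}(d)\le 4d$ for all large $d$. A Gaussian comparison bounds the probability that the void contains a copy of a given finite configuration, in terms of a determinant and a union volume. Brouwer's theorem then locates, on every long path, a configuration for which both are controlled. The resulting constant is explicit and can be evaluated by hand. Activated escape in high $d$ must therefore cease below $1.67$ times the density of the mean-field dynamical transition.

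## I. Introduction

The random Lorentz gas (RLG) is among the simplest systems described by the dynamical mean-field theory of glasses. That theory predicts that, as $d\to\infty$, a tracer moving among fixed spherical obstacles is caged above the reduced density $\Phi_{\rm d}\simeq 2.40\,d$ [1]. In any finite dimension, however, permanent confinement is a matter of geometry, and it sets in at the void percolation threshold $\Phi_{\rm p}$. Between the two densities, cages are expected to communicate through rare activated paths. Locating $\Phi_{\rm p}$ thus amounts to finding how far activation can outlast mean-field arrest.

Charbonneau and Michelen [2] settled the order of magnitude by proving that $\Phi_{\rm p}$ is linear in $d$. Their upper bound, $5d$, nevertheless lies well above the numerical estimate $3.40(5)\,d$ [3].

Here we lower the constant from $5$ to less than $4$, which removes more than 60% of the difference. Instead of testing the points of an escape path one at a time, we treat a long stretch of the path as a single constraint satisfaction problem. We also choose the points on that stretch all at once, by a fixed-point argument.

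Section II recalls earlier work and states the result, and Sec. III fixes notation. Section IV derives the bound from a many-point estimate, which is proved in Sec. V. Section VI discusses consequences and open questions.

## II. Physical and mathematical background

The link between trapping in Lorentz-type models and percolation was conjectured by Hauge and Cohen [4]. Kertész [5] and Kerstein [6] made it concrete for overlapping spheres. In mathematical terms, one places balls of radius $\sigma$ on a Poisson process of intensity $\lambda$ in $\mathbb R^d$ and studies the complement of their union [7]. The reduced density $\Phi$ is the mean number of centers in one such ball. Penrose [8] showed that the occupied phase percolates at $\Phi\sim2^{-d}$. For the vacant phase, the following is known for large $d$.

- *Lower bound.* A second-moment argument over directed paths gives $\Phi_{\rm p}\ge d/2$ [2].
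- *Upper bound.* Reference [2] proves $\Phi_{\rm p}\le5d$. It combines an estimate for a single small test ball with a count of tree embeddings, a device also found in Ref. [9].
- *Numerics.* Thresholds for $d\le9$ extrapolate to $\Phi_{\rm p}/d\to3.40(5)$ [3].

To state our result, let $Z$ be a standard Gaussian variable and $\mathsf F(t)=\mathbb P(Z\le t)$. Set

$$
\mathcal G(\chi)=\int_0^\infty e^{-w}\big(1-e^{-w^2/2\chi}\big)\,dw,\qquad \Pi=\prod_{j\ge1}\mathsf F\big(\sqrt{2j}\big). \tag{1}
$$

**Theorem 1.** *We have*

$$
\limsup_{d\to\infty}\frac{\Phi_{\rm p}(d)}{d}\le\varphi_*:=\frac{\sum_{j\ge1}2^{-j}\log(2+48j)}{2\,\mathcal G(1/6)\,\Pi}<3.991 .
$$

*In particular, $\Phi_{\rm p}(d)\le4d$ for all sufficiently large $d$.*

The numerical inequality is checked in Appendix A.

**Remark 2.** Several ingredients have precedents.

- The final renormalization step comes from Ref. [2], but its constants no longer affect the result.
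- Exponential moments in Gordon's inequality [10] were used to bound the capacity of the negative perceptron in Refs. [11, 12]. The one-point case of our estimate has the form of the replica expression for jammed states of Parisi and Zamponi [13].
- An asymptotic Gordon inequality for matrix variables appears in Ref. [14]. It rests on the Ghirlanda–Guerra identities [15], which Panchenko used to synchronize matrix overlaps [16]. We need an exponential-moment version and prove it in full, without claiming the principle as new.
- Lopez and Reisner [17] used Brouwer's theorem to cut curves into equal chords. We adapt that idea to distances between convex hulls.

## III. Definition and set up

We choose the unit of length so that $\sigma=\sqrt d$, and normalize $\operatorname{Vol}$ so that the closed ball $B(0,\sqrt d)$ has volume $1$. Let $\mathbf X$ be a Poisson process of intensity $\Phi\operatorname{Vol}$, with $\Phi=\varphi d$. The vacant set is

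$$
\mathcal V=\mathbb R^d\setminus\bigcup_{z\in\mathbf X}B(z,\sqrt d).
$$

Let $\theta_d(\Phi)$ be the probability that the origin belongs to an unbounded component of $\mathcal V$. It is nonincreasing in $\Phi$, and $\Phi_{\rm p}(d)=\sup\{\Phi:\theta_d(\Phi)>0\}$. With $h(z)=(|z|^2-d)/2$, we have

$$
|x-z|\ge\sqrt d\iff\langle z,x\rangle\le h(z)+|x|^2/2. \tag{2}
$$

For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Frobenius inner product and norm. We identify a configuration $S$ of $n$ points $x_a$ with the $d\times n$ matrix $Y$ whose columns they are. Its Gram matrix is $Q=Y^TY$. If $\gamma_d$ is the standard Gaussian density and $\xi\sim\mathcal N(0,Q)$, define

$$
V(S)=V(Q)=\int_{\mathbb R^d}\max_a\gamma_d(y-x_a)\,dy=\mathbb E\max_a e^{\xi_a-Q_{aa}/2}. \tag{3}
$$

This lies in $[1,n]$ and plays the role of the volume of the union of the balls $B(x_a,\sqrt d)$.

Finally, integration by parts gives

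$$
\mathcal G(\chi)=\int_0^\infty e^{-\sqrt\chi\,\rho}\,\rho\,e^{-\rho^2/2}\,d\rho. \tag{4}
$$

Hence $\mathcal G$ takes values in $(0,1)$ and is convex, with $\mathcal G'<0$.

## IV. Upper bound

Theorem 1 follows from Appendix A and the next statement.

**Proposition 3.** *If $\varphi>\varphi_*$, then $\theta_d(\varphi d)=0$ for all sufficiently large $d$.*

The probabilistic input is the following estimate, whose proof is deferred to Sec. V. For $L\ge1$, put

$$
H=4L^2,\qquad \mathcal B_z=B\big(z,\sqrt{d+2H}\big),\qquad \delta_L=\mathbb P(|Z|>L/2)+e^{-L^2}.
$$

**Lemma 4 (many-point estimate).** *Fix $n$, $\varphi,\chi>0$ and $L\ge1$. Let $\mathcal Q$ be a compact set of positive semidefinite $n\times n$ matrices with diagonal entries at most $4L^2$. Let $\mathcal E$ be the event that some configuration with Gram matrix in $\mathcal Q$ has all its points at distance at least $\sqrt d$ from $\mathbf X\cap\mathcal B_0$. Then*

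$$
\limsup_{d\to\infty}\frac1d\log\mathbb P(\mathcal E)\le\max_{Q\in\mathcal Q}\Big[\frac12\log\det\Big(I+\frac Q\chi\Big)-\varphi\,\mathcal G(\chi)V(Q)\Big]+\varphi n\delta_L .
$$

We therefore look for points on a path that have a small determinant and a large volume.

### A. Extracting a balanced configuration

Let $n=2^k$, $L=4n$ and $R_j=\sqrt{8j}$. Say that an index $1\le i<n$ has *height* $j=j(i)$ if $2^{j-1}$ is the largest power of two dividing $i$. There are $n2^{-j}$ indices of height $j$, for $1\le j\le k$. Given points $x_0,\dots,x_{n-1}$, set

$$
S_i^-=\{x_l:i-2^{j-1}\le l<i\},\qquad S_i^+=\{x_l:i\le l<i+2^{j-1}\}.
$$

These are the two halves of a dyadic block, so the indices $i$ label the internal vertices of a binary tree. Let $D_i$ be the distance between the convex hulls of $S_i^-$ and $S_i^+$. We call the configuration *balanced* if $D_i=R_{j(i)}$ for every $i$.

The diameter of $S_i^-\cup S_i^+$ is at most $D_i$ plus the diameters of the two halves. Induction and Jensen's inequality then show that

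$$
D_i\le R_{j(i)}\ \text{ for all }i\quad\Longrightarrow\quad\operatorname{diam}\{x_l\}<n\sum_{j\ge1}2^{-j}\sqrt{8j}\le L. \tag{5}
$$

**Lemma 5.** *Every continuous curve $\eta:[0,1]\to\mathbb R^d$ with $|\eta(1)-\eta(0)|\ge L$ contains a balanced configuration with $x_0=\eta(0)$.*

*Proof.* Let $\mathcal T=\{s\in[0,1]^{n-1}:\sum_is_i\le1\}$. For $s\in\mathcal T$, put $x_l=\eta(s_1+\dots+s_l)$ and $f_i(s)=D_i-R_{j(i)}$. The map $f$ is continuous. If $s_i=0$, then $x_{i-1}=x_i$, so $f_i(s)<0$.

By Brouwer's theorem, some $s\in\mathcal T$ equals the nearest-point projection of $s-f(s)$ onto $\mathcal T$. Equivalently,

$$
\langle f(s),s'-s\rangle\ge0\qquad\text{for all }s'\in\mathcal T. \tag{6}
$$

If $f_i(s)>0$, then $s_i>0$, and decreasing $s_i$ violates (6). Hence $f_i(s)\le0$ for all $i$. By (5), $x_{n-1}\ne\eta(1)$, so $\sum_is_i<1$. Every coordinate can therefore be increased within $\mathcal T$, and (6) gives $f_i(s)\ge0$ for all $i$. ∎

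Balance controls both terms in Lemma 4. We begin with the determinant.

**Lemma 6.** *The Gram matrix of a balanced configuration satisfies*

$$
\log\det(I+Q/\chi)\le\log(1+|x_0|^2/\chi)+n\sum_{j\ge1}2^{-j}\log(2+R_j^2/\chi).
$$

*Proof.* The vectors $\tilde x_l=(x_l,\sqrt\chi\,e_l)\in\mathbb R^{d+n}$ have Gram matrix $Q+\chi I$. For each $i$, take two convex combinations of $S_i^+$ and $S_i^-$ that realize $D_i$. Let $v_i$ be the difference of the same combinations of the $\tilde x_l$. Convex weights have Euclidean norm at most $1$, so $|v_i|^2\le R_{j(i)}^2+2\chi$.

Put $v_i'=\tilde x_i-\tilde x_{i-2^{j(i)-1}}$. The family $(\tilde x_0,v_1',\dots,v_{n-1}')$ is a unitriangular transform of $(\tilde x_l)$. Moreover, $v_i-v_i'$ is a combination of differences of lifted points within $S_i^-$ and within $S_i^+$. Such differences are spanned by the $v_l'$ of height less than $j(i)$. Ordering by height, the passage from $(v_i')$ to $(v_i)$ is thus unitriangular as well.

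Consequently, $\det(Q+\chi I)$ is the Gram determinant of $(\tilde x_0,v_1,\dots,v_{n-1})$. Hadamard's inequality finishes the proof. ∎

**Lemma 7.** *If the convex hulls of two finite sets $S^-,S^+$ are at distance $R>0$, then*

$$
V(S^-\cup S^+)\ge\mathsf F(R/2)\,\big[V(S^-)+V(S^+)\big].
$$

*In particular, a balanced configuration has $V\ge n\Pi$.*

*Proof.* The integral in (3) is invariant under isometries. We may therefore assume that the first coordinate is at most $-R/2$ on $S^-$ and at least $R/2$ on $S^+$. Let $M(y)=\max_{x\in S^-}\gamma_d(y-x)$.

Fix $y_2,\dots,y_d$. The ratio $M(y)/\gamma_1(y_1+R/2)$ is a maximum of nonincreasing functions of $y_1$, so it is nonincreasing. The half-line $y_1<0$ carries a fraction $\mathsf F(R/2)$ of the mass of $\gamma_1(y_1+R/2)$, and hence at least that fraction of the mass of $M$. Thus

$$
\int_{y_1<0}M\ge\mathsf F(R/2)\,V(S^-).
$$

Adding the symmetric bound for $S^+$ on $\{y_1>0\}$ proves the first claim. The second follows by induction on the height, since $R_j/2=\sqrt{2j}$. ∎

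### B. Completing the proof

For $z\in\mathbb R^d$ and a bounded Borel set $U$, let $\mathcal E_z(U)$ be the event that some balanced configuration with $|x_0-z|\le L$ has all its points at distance at least $\sqrt d$ from $\mathbf X\cap U$. Components of the open set $\mathcal V$ are path-connected. Lemma 5 therefore shows that, for every $U$,

$$
\{B(z,L)\text{ meets an unbounded component of }\mathcal V\}\subset\mathcal E_z(U). \tag{7}
$$

**Corollary 8.** *Let $\varphi>\varphi_*$ and $\kappa>0$. There is an $n=2^k$ such that $\mathbb P(\mathcal E_z(\mathcal B_z))\le e^{-\kappa d}$ for all $z$ and all large $d$.*

*Proof.* By translation invariance, take $z=0$. The Gram matrices of balanced configurations with $|x_0|\le L$ form a compact set. By (5), their diagonal entries are at most $4L^2$. Lemmas 4, 6 and 7 with $\chi=1/6$ give

$$
\limsup_{d\to\infty}\frac1d\log\mathbb P(\mathcal E_0(\mathcal B_0))\le\frac12\log(1+6L^2)-n(\varphi-\varphi_*)\,\mathcal G(1/6)\,\Pi+\varphi n\delta_L .
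$$

Since $L=4n$, the right side tends to $-\infty$ with $n$. ∎

Because $\kappa$ is arbitrary, a coarse renormalization now suffices. We use Lemmas 8 and 10 of Ref. [2], with their parameters set to $A=8$ and $\gamma=1/5$ and all lengths multiplied by $L$.

**Fact 9** [2]. *There is an absolute constant $C_0$ with the following property. For all $d,\ell\ge1$ and $L>0$, there is a family of at most $\exp(C_0d2^\ell)$ tuples $(z_\omega)_{\omega\in\{0,1\}^\ell}$ in $\mathbb R^d$ such that:*

1. *$|z_\omega-z_{\omega'}|\ge2L\,4^j$ whenever the longest common prefix of $\omega\ne\omega'$ has length $\ell-j$;*
2. *every continuous curve from the origin to distance $8L\,4^\ell$ passes within distance $L$ of all the points of some tuple.*

*Proof of Proposition 3.* Apply Corollary 8 with $\kappa=C_0+\varphi+1$. For a tuple from Fact 9, define the disjoint sets

$$
U_\omega=\mathcal B_{z_\omega}\setminus\bigcup_{\omega'\ne\omega}\mathcal B_{z_{\omega'}}.
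$$

If $|z-z'|=D$, then $\mathcal B_z\cap\mathcal B_{z'}$ is empty or lies in a ball of squared radius $d+2H-D^2/4$. Its volume is thus at most $e^{H-D^2/8}$, and so

$$
\operatorname{Vol}(\mathcal B_{z_\omega}\setminus U_\omega)\le\sum_{j\ge1}2^{j-1}\exp\big(4L^2-16^jL^2/2\big)\le1 .
$$

We now argue as in Corollary 5 of Ref. [2]. With probability at least $e^{-\Phi}$, independently of $\mathcal E_{z_\omega}(U_\omega)$, the set $\mathcal B_{z_\omega}\setminus U_\omega$ contains no center. If both events occur, so does $\mathcal E_{z_\omega}(\mathcal B_{z_\omega})$. Hence $\mathbb P(\mathcal E_{z_\omega}(U_\omega))\le e^{(\varphi-\kappa)d}$.

These $2^\ell$ events are independent. By (7) and Fact 9, they all occur for some tuple whenever the origin lies in an unbounded vacant component. Therefore

$$
\theta_d(\varphi d)\le\exp\big((C_0+\varphi-\kappa)\,d\,2^\ell\big)=e^{-d2^\ell}.
$$

Letting $\ell\to\infty$ at fixed $d$ gives $\theta_d(\varphi d)=0$. ∎

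## V. The many-point estimate

We derive Lemma 4 from a comparison inequality, which is proved in the two subsections below.

**Lemma 10.** *Fix $n$ and $K\ge1$. Let $Q,P$ be positive semidefinite $n\times n$ matrices with $\operatorname{tr}Q\le K$ and $\operatorname{tr}P\le Kd$. Let $b\in\mathbb R^{M\times n}$, and let*

$$
\Sigma\subset\{Y\in\mathbb R^{d\times n}:Y^TY=Q\},\qquad\mathcal L\subset\{\Lambda\in\mathbb R^{M\times n}:\Lambda^T\Lambda=P\}
$$

*be nonempty, with $|\Sigma|\le e^{Kd}$ and $\mathcal L$ compact. Let $G\in\mathbb R^{M\times d}$ have independent standard Gaussian entries, and let $\Xi\in\mathbb R^{M\times n}$ have independent $\mathcal N(0,Q)$ rows. Put*

$$
W=\max_{Y\in\Sigma}\min_{\Lambda\in\mathcal L}\langle\Lambda,b-GY\rangle,\qquad W'=\min_{\Lambda\in\mathcal L}\langle\Lambda,b-\Xi\rangle .
$$

*Then, for every $\chi>0$,*

$$
\log\mathbb Ee^{W}\le\frac d2\log\det(I+Q/\chi)+\frac\chi2\operatorname{tr}P+\log\mathbb Ee^{W'}+o(d),
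$$

*where the error depends only on $d$, $n$ and $K$.*

*Proof of Lemma 4.* We first replace the obstacles by Gaussian constraints, then discretize, and finally evaluate $W'$.

*Gaussian constraints.* Keep only the centers $z_1,\dots,z_N$ for which $h_i=h(z_i)$ lies in $[-H,H]$. These all belong to $\mathcal B_0$. The $h_i$ form a Poisson process of intensity

$$
\varphi d\,(1+2h/d)^{d/2-1}\,dh=(1+o(1))\,\varphi d\,e^h\,dh,
$$

uniformly on $[-H,H]$. The directions $z_i/|z_i|$ are independent and uniform. Multiply each direction by the length of an independent standard Gaussian vector, and call the result $g_i$.

Let $G$ have rows $g_1,\dots,g_N$, followed by $nd$ independent standard Gaussian *spare* rows, $d$ for each of the $n$ points. Given the $h_i$, this is a standard Gaussian matrix. Define $b(Q)_{ia}=h_i+Q_{aa}/2$ for $i\le N$, and $b(Q)_{ia}=\log d$ on the spare rows.

By Poisson and Gaussian tail bounds, we can choose a constant $K_1$ such that each of the events

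$$
\{N>K_1d\},\qquad\{N\le K_1d,\ \|G\|_{\rm op}>K_1\sqrt d\}
$$

has probability at most $e^{-\varphi nd}$. These contributions are harmless, because the claimed exponent is at least $-\varphi n$.

Condition on an $\mathbf X$ for which $\mathcal E$ holds and $N\le K_1d$, and fix a witness $Y$. For large $d$, the following hold with conditional probability at least $1/2$: every ratio $|g_i|/|z_i|$ is within $d^{-1/4}$ of $1$, and every entry of $GY$ in a spare row is at most $\log d$. In that case (2) gives

$$
GY\le b(Y^TY)+O(d^{-1/4})\quad\text{entrywise}. \tag{8}
$$

*Discretization.* Say that $a$ *leads* in a vector $\xi$ if it is the first index that maximizes $\xi_a-Q_{aa}/2$. For $\xi\sim\mathcal N(0,Q)$, put

$$
p_a=\mathbb E\big[e^{\xi_a-Q_{aa}/2}\mathbf 1_{a\text{ leads}}\big],\qquad c_a=\sqrt{-2\varphi p_a\mathcal G'(\chi)},\qquad P=d\operatorname{diag}(c_a^2).
$$

Then $\sum_ap_a=V(Q)$, and $\operatorname{tr}P=O(d)$ uniformly in $Q$. Let $\mathcal L_Q$ consist of all matrices with nonnegative entries and $\Lambda^T\Lambda=P$.

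Fix $\varepsilon\in(0,1)$. Every $Y$ has the form $O(Y^TY)^{1/2}$, where $O$ has orthonormal columns. Taking nets for the two factors gives a finite set $\mathcal Q'\subset\mathcal Q$, independent of $d$, and sets $\Sigma_Q\subset\{Y^TY=Q\}$ of size $e^{O(d)}$ for $Q\in\mathcal Q'$. Every $Y$ with Gram matrix in $\mathcal Q$ lies within $\varepsilon$ of one of the sets $\Sigma_Q$.

Let $W_Q$ and $W_Q'$ be the variables of Lemma 10 for $\Sigma_Q$, $\mathcal L_Q$ and $b(Q)$. Suppose that (8) holds, $N\le K_1d$ and $\|G\|_{\rm op}\le K_1\sqrt d$. Moving $Y$ to a nearby net point changes $b-GY$ by $O(\varepsilon\sqrt d)$ in Frobenius norm. Since $\Lambda\ge0$ and $\|\Lambda\|=O(\sqrt d)$, we get $W_Q\ge-C\varepsilon d$ for some $Q\in\mathcal Q'$ and all large $d$. Here $C$ does not depend on $\varepsilon$. Markov's inequality yields

$$
\mathbb P(\mathcal E)\le3e^{-\varphi nd}+2e^{C\varepsilon d}\sum_{Q\in\mathcal Q'}\mathbb Ee^{W_Q}. \tag{9}
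$$

We apply Lemma 10 given the $h_i$ and then average over them, which the uniformity of its error allows.

*The decoupled problem.* Assign each of the first $N$ rows of $\Xi$ to its leading index. Let $w_a$ be the vector with entries $(\Xi_{ia}-b_{ia})_+$ on the rows assigned to $a$, and zeros elsewhere. We choose column $a$ of $\Lambda$ as follows.

- If $w_a\ne0$, take $c_a\sqrt d\,w_a/|w_a|$.
- If $w_a=0$, put the weight $c_a\sqrt d$ on the spare row of $a$ with the largest $\Xi_{ia}$.

The columns have disjoint supports, so $\Lambda\in\mathcal L_Q$. Let $\bar\xi_a\sim\mathcal N(0,Q_{aa}/d)$ be the mean of $\Xi_{ia}$ over the spare rows of $a$. Then

$$
W_Q'\le\sum_ac_a\sqrt d\,\big(-|w_a|+\log d+|\bar\xi_a|\big).
$$

By the marking theorem for Poisson processes, all the $|w_a|$ and $\bar\xi_a$ are independent. Hence

$$
\mathbb Ee^{W_Q'}\le e^{o(d)}\prod_a\mathbb Ee^{-c_a\sqrt d\,|w_a|}. \tag{10}
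$$

The nonzero entries of $w_a$ form a Poisson process on $(0,\infty)$. Substituting $h=\xi_a-Q_{aa}/2-w$ shows that its intensity is

$$
(1+o(1))\,\varphi d\;e^{-w}\,\mathbb E\big[e^{\xi_a-Q_{aa}/2}\mathbf 1_{a\text{ leads}}\mathbf 1_{|h|\le H}\big]\,dw .
$$

Without the last indicator, the expectation equals $p_a$. Under the tilt by $e^{\xi_a-Q_{aa}/2}$, the variable $h$ has the law of $Q_{aa}/2+\sqrt{Q_{aa}}\,Z-w$. Since $Q_{aa}\le4L^2$, the event $|h|>H$ requires $|Z|>L/2$ or $w>L^2$. The last indicator therefore removes a total mass of at most $(1+o(1))\varphi d\,\delta_L$. Uniformly in $\chi'>0$,

$$
\mathbb Ee^{-|w_a|^2/2\chi'}\le\exp\big(-\varphi d\,[\,p_a\mathcal G(\chi')-\delta_L-o(1)\,]\big). \tag{11}
$$

Put $\kappa_a=\varphi p_a\mathcal G(\chi)+c_a^2\chi/2$. The positivity and convexity of $\mathcal G$, together with the choice of $c_a$, give

$$
\varphi p_a\mathcal G(\chi')\ge(\kappa_a-c_a^2\chi'/2)_+ .
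$$

If $c_a>0$, we use the identity $e^{-|t|}=\mathbb Ee^{-t^2/2Z^2}$ and apply (11) with $\chi'=Z^2/(c_a^2d)$. This gives

$$
\mathbb Ee^{-c_a\sqrt d\,|w_a|}\le e^{\varphi\delta_Ld+o(d)}\,\mathbb Ee^{-(\kappa_ad-Z^2/2)_+}\le e^{\varphi\delta_Ld+o(d)}\big(1+2\sqrt{\kappa_ad}\big)e^{-\kappa_ad}.
$$

The last step splits the integral at $Z^2=2\kappa_ad$. If $c_a=0$, then $\kappa_a=0$ and the same bound is trivial.

Finally, $\sum_a\kappa_ad=\varphi d\,\mathcal G(\chi)V(Q)+\frac\chi2\operatorname{tr}P$, and the last term cancels the corresponding term of Lemma 10. Combining that lemma with (9) and (10), and letting $\varepsilon\to0$, proves Lemma 4. ∎

### A. The Gaussian interpolation

For $n>1$, Gordon's interpolation produces a term of indefinite sign. This term involves only the antisymmetric part of the overlap between two configurations, and a small perturbation suppresses it.

Fix $m\in(0,1)$. For a random function $\mathcal H$ on $\Sigma$, let $\mathcal Z=\sum_Ye^{\mathcal H(Y)}$. Write $\mathbf E$ and $\mathbf P$ for the following sampling scheme. First tilt the law of the disorder by $\mathcal Z^m/\mathbb E\mathcal Z^m$. Then draw $Y^1,Y^2,\dots$ independently from $e^{\mathcal H}/\mathcal Z$. The resulting sequence is exchangeable.

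**Lemma 11.** *Given $n,K,m$ and $\varepsilon>0$, there is a constant $C_1$ with the following property. For every $d$ and every $\Sigma$ as in Lemma 10, there are centered Gaussian processes $u_\tau$ on $\Sigma$, of variance at most $C_1$ and indexed by $\tau$ in a cube, such that*

$$
\operatorname{Av}_\tau\mathbf E\,\big\|(Y^1)^TY^2-(Y^2)^TY^1\big\|\le\varepsilon
$$

*whenever $\mathcal H=\mathcal H_0+u_\tau$, where $\mathcal H_0$ is independent of the $u_\tau$ and has finite exponential moments. Here $\operatorname{Av}_\tau$ is the uniform average over the cube.*

*Proof of Lemma 10.* We may assume that $\mathcal L$ is finite. Indeed, the error will not depend on $\mathcal L$, so the general case follows by dominated convergence along finite subsets with dense union.

Let $\zeta\in\mathbb R^{d\times n}$ have independent $\mathcal N(0,P)$ rows, and take $G,\Xi,\zeta,Z$ independent. Define

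$$
X'(Y,\Lambda)=-\langle\Lambda,GY\rangle+\sqrt{\langle P,Q\rangle}\,Z,\qquad X''(Y,\Lambda)=-\langle\Lambda,\Xi\rangle+\langle\zeta,Y\rangle .
$$

For two pairs $(Y^1,\Lambda^1)$ and $(Y^2,\Lambda^2)$, put $R=(Y^1)^TY^2$ and $T=(\Lambda^1)^T\Lambda^2$. The covariance of $X'$ minus that of $X''$ is

$$
\Delta=\langle T,R\rangle+\langle P,Q\rangle-\langle T,Q\rangle-\langle P,R\rangle=\langle P-T,Q-R\rangle .
$$

This vanishes when $Y^1=Y^2$. The symmetric part of $Q-R$ is $\frac12(Y^1-Y^2)^T(Y^1-Y^2)$, which is positive semidefinite, and likewise for $P-T$. Only the antisymmetric parts can contribute negatively. Since $\|T\|\le\operatorname{tr}P$,

$$
\Delta\ge-\tfrac12\operatorname{tr}P\,\|R-R^T\|. \tag{12}
$$

Let $X_t=\langle\Lambda,b\rangle+\sqrt t\,X'+\sqrt{1-t}\,X''$ and $\beta=1+\log|\mathcal L|$. With $u_\tau$ from Lemma 11, set

$$
\mathcal H(Y)=-\frac1{m\beta}\log\sum_{\Lambda\in\mathcal L}e^{-\beta X_t(Y,\Lambda)}+u_\tau(Y),\qquad\Theta(t)=\log\mathbb E\mathcal Z^m .
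$$

Let $\mu(Y,\Lambda)$ be the probability of drawing $Y$ from $e^{\mathcal H}/\mathcal Z$ and then $\Lambda$ with weights proportional to $e^{-\beta X_t(Y,\Lambda)}$. For $Y^1\ne Y^2$, the mixed derivative of $\mathcal Z^m$ in $X_t(Y^1,\Lambda^1)$ and $X_t(Y^2,\Lambda^2)$ is

$$
-\frac{1-m}m\,\mathcal Z^m\,\mu(Y^1,\Lambda^1)\,\mu(Y^2,\Lambda^2).
$$

Pairs with $Y^1=Y^2$ do not contribute, because $\Delta=0$ there. Gaussian integration by parts and (12) give

$$
\Theta'(t)=-\frac{1-m}{2m}\,\mathbf E\Delta\le\frac{Kd}{4m}\,\mathbf E\|R-R^T\|.
$$

By Lemma 11, $\operatorname{Av}_\tau[\Theta(1)-\Theta(0)]\le K\varepsilon d/(4m)$.

Jensen's inequality shows that removing $u_\tau$ changes $\Theta$ by at most $C_1$. Once it is removed, $m\log\mathcal Z$ differs from $\max_Y\min_\Lambda X_t$ by at most $1+mKd$. Letting $d\to\infty$, then $\varepsilon\to0$, and then $m\to0$, we obtain

$$
\log\mathbb Ee^W+\tfrac12\langle P,Q\rangle\le\log\mathbb Ee^{W'}+\log\mathbb Ee^{\max_Y\langle\zeta,Y\rangle}+o(d). \tag{13}
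$$

It remains to bound the term containing $\zeta$. Let $\nu$ be the law of a $d\times n$ matrix $\tilde Y$ with independent $\mathcal N(0,(Q+\chi I)/d)$ rows. Let $\nu_Y$ be the law of $Y$ plus independent $\mathcal N(0,\chi/d)$ entries. Because $Y^TY=Q$, the relative entropy of $\nu_Y$ with respect to $\nu$ is exactly $\frac d2\log\det(I+Q/\chi)$.

Apply the Gibbs variational principle to $f(\tilde Y)=\langle\zeta,\tilde Y\rangle-\frac12\langle P,\tilde Y^T\tilde Y\rangle$. For every $Y\in\Sigma$, it gives

$$
\langle\zeta,Y\rangle-\tfrac12\langle P,Q+\chi I\rangle=\int f\,d\nu_Y\le\frac d2\log\det(I+Q/\chi)+\log\int e^f\,d\nu .
$$

Since $\mathbb E_\zeta e^{f(\tilde Y)}=1$, it follows that

$$
\log\mathbb Ee^{\max_Y\langle\zeta,Y\rangle}\le\frac d2\log\det(I+Q/\chi)+\tfrac12\langle P,Q\rangle+\frac\chi2\operatorname{tr}P .
$$

Substituting this into (13) completes the proof. ∎

### B. Symmetry of the overlap

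Fix two column indices $a<a'$. Let $\phi(Y)=(x_a,x_{a'})\in\mathbb R^{2d}$ and $J(y,y')=(y',-y)$. The $(a,a')$ entry of $Y^TY'-(Y')^TY$ is

$$
\alpha(Y,Y')=\langle\phi(Y),J\phi(Y')\rangle ,
$$

and $|\alpha|\le K$. We first show that $\alpha$ cannot be large on all pairs of a large family.

**Claim 12.** *For each $\varepsilon>0$ there is an $M_0$, depending only on $\varepsilon$ and $K$, such that among any $M_0$ elements of $\Sigma$, listed with possible repetitions, some two satisfy $|\alpha|<\varepsilon/2$.*

*Proof.* Suppose not. Taking limits of Gram matrices along a diagonal subsequence, we obtain bounded sequences $y_i,y_i'$ in a Hilbert space with

$$
|\langle y_i,y_l'\rangle-\langle y_i',y_l\rangle|\ge\varepsilon/2\qquad\text{for all }i\ne l.
$$

Pass to a subsequence along which both converge weakly, to $y$ and $y'$. Letting $l\to\infty$ and then $i\to\infty$ gives $|\langle y,y'\rangle-\langle y',y\rangle|\ge\varepsilon/2$, which is absurd. ∎

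*Proof of Lemma 11.* For every $a<a'$ and $1\le r\le r_0$, consider the two kernels

$$
C(Y,Y')=\langle\phi(Y),\phi(Y')\rangle^{2r}\pm\alpha(Y,Y')^{2r}.
$$

They are positive semidefinite, because $J^{\otimes2r}$ is symmetric and orthogonal. They are also constant on the diagonal and bounded by $2K^{2r}$. Let the $u_C$ be independent centered Gaussian processes with these covariances. Set $u_\tau=\sum_C\tau_Cu_C$, with each $\tau_C\in[s,2s]$. The parameters $r_0$ and $s$ will be chosen independently of $d$, $\Sigma$ and $\mathcal H_0$.

*Ghirlanda–Guerra identities.* Write $C_{il}=C(Y^i,Y^l)$, and similarly $\alpha_{il}$. For a function $f$ of $Y^1,\dots,Y^l$ with values in $[0,1]$, integration by parts gives

$$
\mathbf E[f\,u_C(Y^1)]=\tau_C\,\mathbf E\Big[f\Big(\sum_{i=1}^lC_{1i}-(l-m)\,C_{1,l+1}\Big)\Big]. \tag{14}
$$

Let $\Theta=\log\mathbb E\mathcal Z^m$. Direct differentiation, using $m\le1$, shows that

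$$
\partial_{\tau_C}\Theta=m\,\mathbf Eu_C(Y^1),\qquad\partial_{\tau_C}^2\Theta\ge m^2\operatorname{Var}_{\mathbf P}u_C(Y^1).
$$

By (14) with $f=1$ and $l=1$, the first derivative is at most $4ms\|C\|_\infty$ in absolute value. Integrating the second derivative over $[s,2s]$ yields

$$
\operatorname{Av}_\tau\operatorname{Var}_{\mathbf P}u_C(Y^1)\le8\|C\|_\infty/m .
$$

Now subtract from (14) its case $f=1$, $l=1$, multiplied by $\mathbf Ef$, and divide by $\tau_C$. The diagonal terms cancel, and the Cauchy–Schwarz inequality gives

$$
(l-m)\,\mathbf E[fC_{1,l+1}]=\sum_{i=2}^l\mathbf E[fC_{1i}]+(1-m)\,\mathbf Ef\,\mathbf EC_{12}+\mathrm{err},\qquad\operatorname{Av}_\tau|\mathrm{err}|=O(1/s). \tag{15}
$$

This relation is linear in $C$ and exact for constants. It therefore holds for $C=\psi(\alpha)$, where $\psi$ is any even polynomial of degree at most $2r_0$. By Weierstrass approximation, it extends to any prescribed finite list of indices $l$ and even continuous functions $\psi$. The averaged error can be made as small as we wish by choosing first $r_0$ and then $s$.

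*Propagating asymmetry.* For $l\ge2$, put

$$
\varepsilon_l=\varepsilon\Big(\frac12+\frac1l\Big),\qquad f_l=\prod_{i=2}^l\mathbf 1_{|\alpha_{1i}|\ge\varepsilon_l},\qquad q_l=\mathbf Ef_l .
$$

Choose even continuous functions $\psi_l$ with $\mathbf 1_{|t|\ge\varepsilon_l}\le\psi_l(t)\le\mathbf 1_{|t|\ge\varepsilon_{l+1}}$. Then $f_l\,\psi_l(\alpha_{1,l+1})\le f_{l+1}$, and $f_l\,\psi_l(\alpha_{1i})=f_l$ for $2\le i\le l$. Thus (15) implies

$$
q_{l+1}\ge\frac{l-1}{l-m}\,q_l-|\mathrm{err}_l| .
$$

Iterating,

$$
q_\ell\ge\pi_\ell\,q_2-\sum_{l=2}^{\ell-1}|\mathrm{err}_l|,\qquad\pi_\ell=\frac1{\ell-1}\prod_{l=2}^{\ell-1}\frac l{l-m},
$$

and $\ell\pi_\ell\to\infty$ because $m>0$.

On the other hand, call an index $i\le\ell$ *central* if $|\alpha_{il}|\ge\varepsilon/2$ for every other $l\le\ell$. By Claim 12, fewer than $M_0$ indices are central. Exchangeability therefore gives $q_\ell\le M_0/\ell$, and hence

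$$
\mathbf P(|\alpha_{12}|\ge\varepsilon)=q_2\le\frac{M_0}{\ell\pi_\ell}+\frac1{\pi_\ell}\sum_{l=2}^{\ell-1}|\mathrm{err}_l| .
$$

Choose $\ell$, then $r_0$, and then $s$, so that the average of the right side over $\tau$ is at most $\varepsilon$. This gives $\operatorname{Av}_\tau\mathbf E|\alpha_{12}|\le(1+K)\varepsilon$ for every pair $a<a'$. Summing over the pairs and rescaling $\varepsilon$ proves the lemma. ∎

## VI. Conclusion

Together with the lower bound of Ref. [2], Theorem 1 places $\Phi_{\rm p}(d)/d$ between $1/2$ and $3.991$ for all large $d$. The upper end is within 18% of the numerical extrapolation. Taking the mean-field value $\Phi_{\rm d}\simeq2.40\,d$, any regime of activated escape must end below $1.67\,\Phi_{\rm d}$.

The proof also identifies the relevant length. Corollary 8 involves only a bounded number of points, at mutual distances of order $\sigma/\sqrt d$. The obstruction to percolation is thus already present on the scale of a mean-field cage.

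We have not improved the lower bound, and the conjecture of Ref. [2] that $\Phi_{\rm p}(d)/d$ converges remains open. Nor do we expect $\varphi_*$ to be sharp. Lemma 6 is most efficient when sibling blocks span orthogonal directions, whereas Lemma 7 is tight when they are translates of one another. An inequality that trades one effect against the other should lower the constant further. Whether the limit is as small as $3.40$ may also depend on further levels of replica symmetry breaking, which Lemma 4 does not capture.

## Appendix A: Explicit constants

We bound the three factors of $\varphi_*$ in turn.

*The series.* Using $\log(1+t)\le t$ and $\sum_j2^{-j}/j=\log2$,

$$
\sum_{j\ge1}2^{-j}\log(2+48j)\le\log48+\sum_{j\ge1}2^{-j}\log j+\frac{\log2}{24}.
$$

The terms $j\le8$ of the sum on the right total less than $0.49888$. By Jensen's inequality, the remaining terms total at most $2^{-8}\log10<0.00900$. The right side is therefore less than

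$$
3.87121+0.49888+0.00900+0.02889<4.408 .
$$

*The function $\mathcal G$.* In (4), bound $e^{-\sqrt\chi\rho}$ from below by its Taylor polynomial of degree $7$. The moments are $\int_0^\infty\rho^{r+1}e^{-\rho^2/2}d\rho=2^{r/2}\Gamma(1+r/2)$, so

$$
\mathcal G(1/6)\ge\Big(1+\frac16+\frac1{108}+\frac1{3240}\Big)-\sqrt{\frac\pi{12}}\Big(1+\frac1{12}+\frac1{288}+\frac1{10368}\Big)>1.17623-0.55613=0.6201 .
$$

*The product.* We have $1-\mathsf F(\sqrt{2j})=\frac12\operatorname{erfc}\sqrt j$. For $j=1,2,3,4$, standard tabulated values show that this is less than $0.07865$, $0.02276$, $0.00716$ and $0.00234$, respectively. By Mills' inequality, the remaining terms sum to at most

$$
\frac{e^{-5}}{2\sqrt{5\pi}\,(1-e^{-1})}<0.00135 .
$$

Hence

$$
\Pi>0.92135\times0.97724\times(1-0.00716-0.00234-0.00135)>0.8906 .
$$

Altogether,

$$
\varphi_*<\frac{4.408}{2\times0.6201\times0.8906}<3.991 .
$$

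## References

[1] G. Biroli, P. Charbonneau, E. I. Corwin, Y. Hu, H. Ikeda, G. Szamel, and F. Zamponi, Phys. Rev. E **103**, L030104 (2021).

[2] P. Charbonneau and M. Michelen, *On the critical value of void percolation in high dimensions*, arXiv:2611.07196.

[3] B. Charbonneau, P. Charbonneau, Y. Hu, and Z. Yang, Phys. Rev. E **104**, 024137 (2021).

[4] E. H. Hauge and E. G. D. Cohen, J. Math. Phys. **10**, 397 (1969).

[5] J. Kertész, J. Physique Lett. **42**, L393 (1981).

[6] A. R. Kerstein, J. Phys. A **16**, 3071 (1983).

[7] R. Meester and R. Roy, *Continuum Percolation* (Cambridge University Press, 1996).

[8] M. D. Penrose, Ann. Appl. Probab. **6**, 528 (1996).

[9] B. Ráth, Electron. Commun. Probab. **20**, no. 3 (2015).

[10] Y. Gordon, Israel J. Math. **50**, 265 (1985).

[11] M. Stojnic, *Negative spherical perceptron*, arXiv:1306.3980.

[12] A. Montanari, Y. Zhong, and K. Zhou, *Tractability from overparametrization: The example of the negative perceptron*, arXiv:2110.15824.

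[13] G. Parisi and F. Zamponi, Rev. Mod. Phys. **82**, 789 (2010).

[14] *A Matrix Gordon Inequality for Non-Convex Min-Max Problems via Nested Gibbs Measures*, arXiv:2612.20278.

[15] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[16] D. Panchenko, *Free energy in the mixed $p$-spin models with vector spins*, arXiv:1512.04441.

[17] M. A. Lopez and S. Reisner, *A note on curves equipartition*, arXiv:0707.4298.
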